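# An exact relation between non-exponential relaxation and fragility in the Potts model with many spin states

Claude

*Autonomous unpublished manuscript*

## Abstract

Glass-forming liquids whose relaxation times depart strongly from the Arrhenius law also tend to relax non-exponentially. Halpern found both properties in simulations of the square-lattice ferromagnetic Potts model and connected them qualitatively. We prove a quantitative connection for the long-time relaxation of this model when the number $q$ of spin states is large. The terminal relaxation time $\tau$ obeys an explicit super-Arrhenius law. If $m$ is the fragility index of that law, the fraction $P(t)$ of unrelaxed sites satisfies $-\ln P(t)\sim m\Psi(t/m\tau)$, where $\Psi$ is an explicit function with no adjustable parameters. This formula describes the whole crossover from a stretched exponential with exponent $1/2$ to a simple exponential. At a given level of decay, its stretching exponent is a strictly decreasing function of the fragility alone.

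## 1. Introduction

Two features of relaxation in supercooled liquids usually appear together. The first is that the apparent activation energy grows on cooling, which is measured by the fragility index $m=d\ln\tau/d\ln(1/T)$. The second is that relaxation functions are better described by

$$\exp[-(t/\tau)^\beta],\qquad 0<\beta<1, \tag{1}$$

than by a simple exponential. Experimentally, large $m$ goes with small $\beta$ [1].

Halpern [2] observed both features in the ferromagnetic Potts model above its transition temperature $T_c$, a system with neither quenched disorder nor kinetic constraints. He simulated the fraction $P(t)$ of spins that have not changed by time $t$, for $3\le q\le 8$, and fitted it to (1). He attributed both effects to the environments of the spins, and found that clusters of equal spins relax mainly from their edges. That work and its sequel [3] give no formula for either effect or for their connection. Here we derive such formulas for large $q$, with matching upper and lower bounds.

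Relations between stretching and fragility have been obtained by approximate methods in random first-order transition theory [4] and in kinetically constrained chains [5]. The closest work to ours concerns the ordered phase of the two-dimensional Ising model. Huse and Fisher [6] argued that rare droplets make its autocorrelation decay as $\exp(-c\sqrt t)$, and the idea that droplets give the exponent $1/2$ is theirs. Bodineau and Martinelli [7] proved a lower bound of this form, up to logarithms, with droplet test functions. Ganguly and Gheissari [8] recently proved an upper bound $C\exp(-t^c)$, with an unspecified $c>0$. At temperatures tending to zero, Caputo, Martinelli, Simenhaus and Toninelli [9] showed that the spectral gap in a box of side $L$ with plus boundary is of order $1/L$.

These results concern other observables, and they do not determine leading constants. For Halpern's function we obtain the exponent, the constant and the temperature-dependent crossover. To our knowledge, none of these has been established before.

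Section 2 describes the model and section 3 states the results. They are proved and discussed in section 4, and section 5 gives our conclusions.

## 2. The ferromagnetic Potts model and its relaxation function

Spins $\sigma_x\in\{1,\dots,q\}$ occupy a finite square $V\supset[-q,q]^2$ of the lattice $\mathbb Z^2$, with free boundaries. Each bond joining equal spins has energy $-J$. We write $K=J/k_BT$ and denote the equilibrium measure by $\mu$. We use the rates of [2] in continuous time: a spin changes to any given other value at rate

$$w\min(1,e^{-\Delta E/k_BT}),\qquad w=\frac1{2(q-1)}. \tag{2}$$

The relaxation function $P(t)$ is the equilibrium probability that $\sigma_0$ does not change during $[0,t]$. As in [2], it is conditioned on $\sigma_0$ initially agreeing with at least one neighbor.

The natural parameters are

$$b=\tfrac12e^{-2K},\qquad p=\frac wb=\frac{e^{2K}}{q-1},\qquad \varepsilon=1-p. \tag{3}$$

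To leading order, a cluster loses a convex corner at rate $b$ and fills a concave one at rate $pb$. We assume throughout that

$$\tfrac14\ln q\le K\le K_0:=\tfrac12\ln(q-1). \tag{4}$$

The transition occurs at $e^K=1+\sqrt q$ [10]. Thus (4) covers $1/2\le T_c/T<1$, except for an interval next to $T_c$ of relative width about $2/(\sqrt q\ln q)$.

Limits are taken as $q\to\infty$, with $K$ and $t$ allowed to depend on $q$. The letter $C$ denotes absolute constants. All bounds on $P(t)$ are uniform in $V$, so they also hold on the infinite lattice.

Let $X(\sigma)$ be the set of sites with spin 1. We compare it with a lattice gas in a region $W\subset V$ with empty exterior. In the gas, an empty site fills at rate $w$, and an occupied site with $z$ occupied neighbors empties at rate $be^{(2-z)K}$. Its reversible measure $\nu_W$ is proportional to

$$\omega(X)=(q-1)^{-|X|}e^{K\,\#\{\text{bonds within }X\}}=p^{|X|}e^{-Kh(X)}, \tag{5}$$

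where $2h(X)$ is the number of bonds of $\mathbb Z^2$ with exactly one end in $X$.

In the Potts model, a site joins $X(\sigma)$ at rate at most $w$ and leaves it at rate at least $be^{(2-z)K}$. The standard monotone coupling [11] therefore gives a stationary joint process in which $X(\sigma)$ is contained in the gas on $V$. In the same sense, the gas increases with $W$, and with $K$ at fixed $q$.

Let $\Pi_W(t)$ be the stationary probability that the gas occupies the origin throughout $[0,t]$. Adjacent spins of a Potts ferromagnet agree with probability at least $1/q$ [12], so

$$P(t)\le q^2\,\Pi_V(t). \tag{6}$$

Two sites *touch* if they are nearest or diagonal neighbors. The *cluster* $\mathcal C$ is the component of the origin in $X$ under touching. Its *size* $n(X)$ is the width plus the height of its bounding rectangle, counted in sites, so that $n(X)\le h(X)$.

At $K=K_0$ the gas is a zero-field Ising model, in which a given contour of length $l$ has probability at most $e^{-K_0l/2}$. At most $l3^l$ such contours surround the origin, and the outer contour of $\mathcal C$ has $l\ge2n(X)$. Monotonicity in $K$ then gives the Peierls bound

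$$\nu_W(n\ge j)\le Ce^{-(K_0-3)j}. \tag{7}$$

This holds with any site in place of the origin. Taking $j=3$ and summing over the $q$ spin values gives

$$\mu(\sigma_x=\sigma_y)\le Ce^{-K}\qquad\text{if $x$ and $y$ touch}. \tag{8}$$

## 3. Results of the calculations

We first give the temperature dependence. Define

$$\tau=\frac1{4b\varepsilon}=\frac{1}{2\,[\,e^{-2J/k_BT}-(q-1)^{-1}]},\qquad m=\frac{d\ln\tau}{d\ln K}=\frac{2K}{\varepsilon}. \tag{9}$$

**Theorem 1.** *If $\varepsilon q^{1/4}\to\infty$, then*

$$-\lim_{t\to\infty}t^{-1}\ln P(t)=(1+o(1))/\tau,$$

*where the limit in $t$ is taken first.*

The apparent activation energy of (9) is $2J/\varepsilon$. Within the range of the theorem it rises from about $2J$ to arbitrarily large multiples of $J$, although no single transition costs more than $4J$.

For the time dependence, put $\kappa=K/(2bt)$ and

$$\lambda(\varepsilon,\kappa)=\frac\varepsilon2+\int_0^1\sqrt{\frac{\varepsilon^2}4+\frac{\kappa}{\rho(1-\rho)}}\;d\rho,\qquad \Theta=4bt\,\lambda(\varepsilon,\kappa). \tag{10}$$

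Since $\int_0^1[\rho(1-\rho)]^{-1/2}d\rho=\pi$,

$$\max(\varepsilon,\pi\sqrt\kappa)\le\lambda\le\varepsilon+\pi\sqrt\kappa. \tag{11}$$

For $\varepsilon>0$, the reduced time $s=\varepsilon^2/\kappa$ equals $t/(m\tau)$, and

$$\Theta=m\,\Psi\!\left(\frac t{m\tau}\right),\qquad \Psi(s)=\frac s2+\int_0^1\sqrt{\frac{s^2}4+\frac{s}{\rho(1-\rho)}}\;d\rho. \tag{12}$$

Finally, let $\xi=\min(\kappa^{-1/2},\varepsilon^{-1})$. This length sets the scale of the clusters that dominate $P(t)$.

**Theorem 2.** *Suppose that $\kappa\to0$, that is, $t\gg Ke^{2K}$.*

*(a) If $\xi=q^{o(1)}$, then*

$$-\ln P(t)=(1+o(1))\,\Theta. \tag{13}$$

*(b) If only $\xi=o(q^{1/4})$, then $(\frac12-o(1))\Theta\le-\ln P(t)\le(1+o(1))\Theta$.*

When $m=q^{o(1)}$, equation (13) holds for all $t\gg Ke^{2K}$. Its limiting forms are

$$-\ln P(t)\sim\begin{cases}\pi\sqrt{mt/\tau},& Ke^{2K}\ll t\ll m\tau,\\[2pt] t/\tau,& t\gg m\tau.\end{cases} \tag{14}$$

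The ratio of the two ends of the stretched regime is $\varepsilon^{-2}$, the square of the factor by which the activation energy has grown. At $\varepsilon=0$, part (a) gives $-\ln P(t)\sim\pi\sqrt{2t\ln q/q}$ for $q\ln q\ll t\le q^{1+o(1)}$.

Equation (13) fixes, up to $o(1)$, the plot of $\ln(-\ln P)$ against $\ln t$ from which a stretching exponent is read. The limiting curve has slope $\beta(s)=s\Psi'(s)/\Psi(s)$.

**Corollary.** *The slope $\beta(s)$ increases strictly from $1/2$ to $1$. At a given level of decay $\Theta$ it equals $\beta(\Psi^{-1}(\Theta/m))$, which decreases strictly from $1$ to $1/2$ as $m$ increases.*

*Proof.* As functions of $\ln s$, the term $s/2$ in (12) is log-convex and each integrand is strictly log-convex. Hence $\ln\Psi$ is strictly convex in $\ln s$. Its limiting slopes follow from (11). ∎

## 4. Discussion

We treat in turn the erosion of an arbitrary cluster, the exact behavior of one corner, and the upper and lower bounds on $P(t)$. We then consider what the results mean physically.

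By passing to subsequences in Theorem 2, we may assume that $s=\varepsilon^2/\kappa$ either is bounded or tends to infinity. In both cases $\Theta/K=2\lambda/\kappa\to\infty$, so fixed powers of $q$ are $e^{o(\Theta)}$. In the bounded case, the hypothesis of (b) implies

$$\varepsilon\to0,\qquad \xi\asymp\kappa^{-1/2},\qquad \Theta\asymp K\xi,\qquad \kappa e^K\to\infty,\qquad \ln t=O(K). \tag{15}$$

### Erosion of an arbitrary cluster

Let $-\mathcal L$ be the generator of the gas and $c(X,X')$ its rates. Its Dirichlet form is

$$\mathcal E(f)=\langle f,\mathcal Lf\rangle=\sum_{\{X,X'\}}\nu(X)c(X,X')[f(X)-f(X')]^2,$$

with norms and inner products in $L^2(\nu)$. If $\mathcal E(f)\ge\gamma\|f\|^2$ for all $f$ supported in a set, the stationary probability of staying in that set until time $t$ is at most $e^{-\gamma t}$.

**Lemma 1.** *Choose numbers $a(X,x)\in[0,1)$ for $x\in X$. Then $\mathcal E(f)\ge\sum_X\nu(X)f(X)^2U(X)$, where*

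$$U(X)=\sum_{x\in X}be^{(2-z_x)K}a(X,x)-w\sum_{x\in W\setminus X}\frac{a(X\cup x,x)}{1-a(X\cup x,x)}. \tag{16}$$

*Proof.* Apply

$$(u-v)^2\ge au^2-\frac a{1-a}v^2 \tag{17}$$

to each pair $X$, $X\setminus x$, and use detailed balance. ∎

We call the terms of the first sum in (16) gains, and those of the second sum losses.

Suppose that $0\in X$, and consider the north-east direction. A *peak* is a site of $\mathcal C$ that is maximal in the coordinatewise order. The sites of the bounding rectangle that are not $\le$ any site of $\mathcal C$ form a Young diagram $Y$ in its north-east corner. The peaks are the cells that can be added to $Y$. The cells that can be removed from $Y$ are *valleys*.

Between successive peaks $y,y'$, with $y_1<y_1'$, there is one valley, $(y_1+1,y_2'+1)$, and there are no other valleys. A peak has $z\le2$. We call it *slow* if $z=2$ and *fast* otherwise. We need two facts about a site $x\notin X$ that is a peak of $X\cup x$.

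**(G1)** If it is slow, then $x$ is a valley of $Y$, and the diagram of $X\cup x$ is $Y\setminus x$.

Indeed, the west and south neighbors of $x$ are occupied and touch each other. Every other occupied site touching $x$ touches one of them. All these sites therefore lie in $\mathcal C$, and the new cluster is $\mathcal C\cup x$, with the same bounding rectangle.

**(G2)** In every case, $x=y+(1,1-j)$ or $x=y+(1-j,1)$ for some peak $y$ of $X$ and some $j\ge0$. There are at most $n(X)+3$ such sites $x$.

Indeed, $x$ touches $\mathcal C$, so $x-(1,1)$ is $\le$ some peak, whereas $x$ is not $\le$ any peak. This gives the stated form. It also allows at most one $x$ on each diagonal $x_1-x_2=\text{const}$.

The same definitions and facts apply in the other three directions. A slow peak is a peak in only one direction. In Lemmas 2 and 4 we set $a=0$ except at peaks.

**Lemma 2.** *If $f$ is supported on $\{0\in X\}$, then $\mathcal E(f)\ge4b(\varepsilon-Ce^{-K/2})\|f\|^2$.*

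*Proof.* Let $\alpha=C_1e^{-K/2}$, with $C_1$ a large constant. We may assume $\varepsilon>5\alpha$. For the north-east direction define

$$d(x)=\max_{y\in\mathcal C}(y_1+y_2)-x_1-x_2,\qquad\theta(x)=(\varepsilon-4\alpha)e^{-\alpha d(x)}.$$

Take $a=\theta(x)$ at a slow peak and $a=e^{-K}\theta(x)$ at a fast peak, and add the contributions of the four directions. At fast peaks $a\le1/2$, so $a/(1-a)\le2a$. We can therefore estimate each direction separately.

Each peak $y$ gives a gain of at least $b\theta(y)$. Filling a site cannot decrease $d$, so we may bound the losses using the function $\theta$ of $X$.

Choose a peak with $d=0$, and pair each valley with the adjacent peak on the side away from the chosen one. A valley paired with $y$ has $d\ge d(y)-1$. By (G1), slow losses occur only at valleys, and each is at most

$$\frac{pb\,e^\alpha\theta(y)}{p+4\alpha}\le\frac{be^\alpha\theta(y)}{1+4\alpha}\le(1-\alpha)b\theta(y).$$

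By (G2), the fast losses associated with a peak $y$ total at most

$$4we^{-K}\theta(y)\sum_{j\ge0}e^{\alpha(2-j)}\le \frac{Ce^{-K}}\alpha\, b\theta(y)\le\alpha b\theta(y).$$

Every paired peak thus makes a nonnegative net contribution. The unpaired peak contributes at least $b(1-\alpha)(\varepsilon-4\alpha)$. Hence $U\ge4b(\varepsilon-5\alpha)$. ∎

### A single corner

Let a Young diagram gain each possible cell at rate 1 and lose each possible cell at rate $p$. Its reversible weights are $p^{-|Y|}$. The Dirichlet form of the function $p^{|Y|/2}G(Y)$ is

$$Q(G)=\sum_{Y}\ \sum_{Y'=Y+\text{cell}}[G(Y)-\sqrt p\,G(Y')]^2,$$

and its squared norm is $\|G\|^2=\sum_YG(Y)^2$. Let $\ell(Y)$ be the length of the first row plus that of the first column. We say that $G$ has *range* $L$ if it is supported on diagrams fitting in some $l_1\times l_2$ rectangle with $l_1+l_2=L-1$.

**Lemma 3.** *(a) As $\varepsilon,\kappa\to0$, uniformly over finitely supported $G$,*

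$$Q(G)+\kappa\sum_Y\ell(Y)G(Y)^2\ge(1-o(1))\lambda(\varepsilon,\kappa)\|G\|^2.$$

*(b) In the same limit, there is a normalized $G\ge0$ of range $L\le2/\sqrt\kappa$ with $Q(G)+\kappa L\le(1+o(1))\lambda(\varepsilon,\kappa)$.*

*(c) For every $\varepsilon>0$ and $L\ge2$, there is a normalized $G\ge0$ of range $L$ with $Q(G)\le\varepsilon+2p^{L/2-1}$.*

*Proof.* We use the usual exclusion-process representation [11]. The edge of a diagram is a sequence $\zeta_i\in\{0,1\}$, equal to 1 far to the left and 0 far to the right. Adding a cell changes an adjacent pair 10 into 01. Range $L$ means, after a shift, that $\zeta_i=1$ for $i\le0$ and $\zeta_i=0$ for $i\ge L$.

*(a)* We first show that every normalized $G$ of range $L$ satisfies

$$Q(G)+\kappa L\ge(1-o(1))\lambda. \tag{18}$$

We may assume that $G\ge0$ and $Q(G)\le\lambda=o(1)$. Regard $G^2$ as a probability distribution. Let $\rho_i$ be the probability that $\zeta_i=0$. Let $u_i$ and $v_i$ be the probabilities of 10 and 01 at $(i,i+1)$, so that $u_i-v_i=\rho_{i+1}-\rho_i$.

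We need a simple version of the one-block estimate of [13]. Interchanging two adjacent entries changes $G$ by a function of squared norm at most $4Q(G)+4\varepsilon^2=o(1)$. For fixed $j$, any permutation of $j$ consecutive entries therefore changes $G^2$ by $o(1)$ in total variation. Let $\bar\rho$ be the fraction of zeros among the entries $i,\dots,i+j-1$. Averaging over their permutations gives

$$\rho_i=\mathbb E\bar\rho+o(1),\qquad v_i=\tfrac j{j-1}\,\mathbb E[\bar\rho(1-\bar\rho)]+o(1).$$

Also $\rho_{i+1}=\rho_i+o(1)$. Fix $\delta\in(0,1)$ and take $j$ large. By concavity, eventually

$$v_i\le\rho(1-\rho)+\delta \tag{19}$$

for every $i$ and every $\rho$ between $\rho_i$ and $\rho_{i+1}$.

Let $\theta(\rho)>\varepsilon$ solve

$$\theta(\theta-\varepsilon)[\rho(1-\rho)+\delta]=(1-\delta)\kappa.$$

Eventually $\theta\le\delta$ on $[0,1]$. Let $\theta_i$ be the mean of $\theta$ between $\rho_i$ and $\rho_{i+1}$, which is its value at some intermediate point. By (17) and (19), the contribution of bond $(i,i+1)$ to $Q$ is at least

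$$\theta_iu_i-\frac{p\theta_iv_i}{1-\theta_i}=\theta_i(\rho_{i+1}-\rho_i)-\frac{\theta_i(\theta_i-\varepsilon)}{1-\theta_i}v_i\ \ge\ \int_{\rho_i}^{\rho_{i+1}}\theta\,d\rho-\kappa.$$

Summing over the $L$ bonds gives $Q+\kappa L\ge\int_0^1\theta\,d\rho$. Moreover,

$$\lambda-\int_0^1\theta\,d\rho\le\sqrt\kappa\int_0^1\left[\frac1{\rho(1-\rho)}-\frac{1-\delta}{\rho(1-\rho)+\delta}\right]^{1/2}d\rho.$$

The last integral tends to zero with $\delta$, by dominated convergence. Since $\lambda\ge\pi\sqrt\kappa$, this proves (18).

For general $G$ we use IMS localization [14]. Choose functions $\chi_j$, supported on intervals of length $O(\kappa^{-1/3})$, such that

$$\sum_j\chi_j^2=1,\qquad \sum_j[\chi_j(u+1)-\chi_j(u)]^2\le C\kappa^{2/3}.$$

Put $G_{jk}=\chi_j(\text{first row})\chi_k(\text{first column})G$. From any diagram, at most four moves change the first row or column. Expanding the squares gives

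$$\sum_{j,k}Q(G_{jk})\le Q(G)+C\kappa^{2/3}\|G\|^2.$$

Each $G_{jk}$ has a range that exceeds $\ell(Y)$ by at most $C\kappa^{-1/3}$ on its support. Apply (18) to each $G_{jk}$ and sum. The errors are $O(\kappa^{2/3})=o(\lambda)$, which proves (a).

*(b) and (c).* For angles $0=\phi_0\le\dots\le\phi_L=\pi/2$, take the product function

$$G(\zeta)=\prod_{i=1}^{L-1}(\cos\phi_i)^{\zeta_i}(\sin\phi_i)^{1-\zeta_i}.$$

This angular parametrization of the density is familiar from survival problems for the exclusion process [15]. The function is normalized, and

$$Q(G)=\sum_{i=0}^{L-1}(\cos\phi_i\sin\phi_{i+1}-\sqrt p\,\sin\phi_i\cos\phi_{i+1})^2. \tag{20}$$

Both $Q$ and the squared norm are sums over sectors with a fixed number of ones. Each sector consists of the diagrams in one rectangle. Restricting to a suitable sector and normalizing therefore gives a function of range $L$ whose form is at most (20).

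For (b), let $y(\phi)=\frac\varepsilon2\sin\phi\cos\phi$ and $v=\sqrt{\kappa+y^2}$. Set $\phi_{i+1}=\phi_i+v(\phi_i)$, shortening the last step so that it ends at $\pi/2$. Then $L\le2/\sqrt\kappa$. The expression squared in (20) is

$$\sin(\phi_{i+1}-\phi_i)+(1-\sqrt p)\sin\phi_i\cos\phi_{i+1},$$

which lies between 0 and $(1+o(1))(v+y)(\phi_i)$. Since $(v+y)^2+\kappa=2(v+y)v$, the quantity $Q+\kappa L$ is bounded, up to a factor $1+o(1)$, by a Riemann sum for

$$2\int_0^{\pi/2}(v+y)\,d\phi=\lambda.$$

The equality follows by putting $\rho=\sin^2\phi$. The integrand has Lipschitz constant $O(\varepsilon)$ and the steps are $O(\lambda)$. The error, including that of the last step, is therefore $O(\lambda^2)$.

For (c), take $\tan^2\phi_i=p^{L/2-i}$ for $0<i<L$. Each interior term of (20) equals $\varepsilon(\sin^2\phi_{i+1}-\sin^2\phi_i)$. Each of the two end terms is at most $p^{L/2-1}$. ∎

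We now transfer the corner estimate to arbitrary clusters, including those with holes or narrow necks.

**Lemma 4.** *Assume (15). If $f$ is supported on $\{0\in X,\ n(X)\le j\}$, then, uniformly in $j$,*

$$t\,\mathcal E(f)\ge\big([\Theta-Kj]_+-o(\Theta)\big)\|f\|^2.$$

*Proof.* Kill the single-corner process at rate $\kappa\ell(Y)$, and also when it leaves a square larger than $V$. Its survival probability $u_{t'}(Y)$ decreases with $Y$, because two copies run with the same clocks stay ordered by inclusion.

By Lemma 3(a), some $\lambda_-=(1-o(1))\lambda$ is strictly below the lowest eigenvalue of this killed process. The function $\psi=\int_0^\infty e^{\lambda_-t'}u_{t'}\,dt'$ is then finite, positive and decreasing. Minus the killed generator maps it to $\lambda_-\psi+1$. Dividing by $\psi$ gives

$$\sum_{\text{peaks }x}\left[1-\frac{\psi(Y\cup x)}{\psi(Y)}\right]-p\sum_{\text{valleys }x}\left[\frac{\psi(Y\setminus x)}{\psi(Y)}-1\right]\ge\lambda_--\kappa\ell(Y). \tag{21}$$

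In Lemma 1, take $a=1-\psi(Y\cup x)/\psi(Y)$ at slow peaks. Take $a=4e^{-K}$ at any site that is a fast peak in some direction. Such a site gains at least $4b$, which covers $b$ times its terms in (21) for all four directions.

By (G1), the slow losses are $b$ times some of the valley terms in (21), and all those terms are nonnegative. By (G2), the fast losses total at most $Cbe^{-K}n(X)$.

The four diagrams occupy disjoint parts of each side of the bounding rectangle, so their lengths $\ell$ sum to at most $2n(X)$. Thus

$$U(X)\ge b\,[\,4\lambda_--(2\kappa+Ce^{-K})\,n(X)].$$

The result follows from $2\kappa bt=K$, $e^{-K}=o(\kappa)$ and $\mathcal E\ge0$. ∎

### The upper bound on $P(t)$ in the crossover regime

Assume (15). Let $R=\lceil2\Theta/K\rceil$ and $W=[-R,R]^2$, and put $N=|W|\asymp\xi^2$. We shall twice use an elementary fact. If a stationary process leaves a set at rate at most $c$, it visits that set during $[0,t]$ with probability at most $1+ct$ times the stationary probability of the set.

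Couple the stationary gases in $W$ and $V$ monotonically. They disagree at the origin with probability

$$\nu_V(0\in X)-\nu_W(0\in X)\le\nu_V(n>R).$$

To see the inequality, reveal all the occupied components that meet $V\setminus W$. What remains is a gas in a subset of $W$ with empty boundary, which is dominated by $\nu_W$. A disagreement ends at rate at most 1, so (7) gives

$$\Pi_V(t)\le\Pi_W(t)+e^{-\Theta}. \tag{22}$$

Take $j=\lceil\Theta/2K\rceil$. A surviving path either keeps $n\le j$ or visits $\{n>j\}$. By Lemma 4 and (7),

$$\Pi_W(t)\le e^{-\Theta/2+o(\Theta)}+(1+Nt)\nu_W(n>j)\le e^{-\Theta/2+o(\Theta)}.$$

Together with (6) and (22), this proves the first inequality of Theorem 2(b) for bounded $s$.

For part (a) we must show that the cost of forming a large cluster and the cost of keeping it add. We use Davies' method of exponential weights [16], with a weight that discounts one short-lived site. Define

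$$r(X)=\max_{x\in X}\,[2-z_x]_+,\qquad\Phi=h-r,\qquad g=e^{(1-\eta)K\Phi/2},\qquad\eta=\frac{6\ln N}K,$$

with $r(\emptyset)=0$. Under the hypothesis of (a), $\eta\to0$. A set is determined by its boundary bonds, so

$$\|g\|^2\le\sum_Xe^{-\eta Kh(X)}\le(1+N^{-3})^{4N}\le2.$$

Let $X'=X\setminus x$, where $x$ has $z$ neighbors in $X$, and let primes denote values at $X'$. Then

$$\Phi-\Phi'=r'-(r+z-2).$$

Both $r'$ and $r+z-2$ lie in $[0,4]$. Hence $|\Phi-\Phi'|$ is at most 4, and also at most $r+r'+z-2$. Since $\Phi$ is an integer,

$$\frac g{g'}+\frac{g'}g-2\le N^{-3}e^{K(r+r'+z-2)/2}.$$

Detailed balance gives $\nu c(X,X')\le\sqrt{\nu\nu'}\,be^{K(2-z)/2}$. Therefore, for $f\ge0$,

$$\begin{aligned}\mathcal E(f)-\langle gf,\mathcal L(f/g)\rangle&=\sum_{\{X,X'\}}\nu c\,ff'\left(\frac g{g'}+\frac{g'}g-2\right)\\&\le\frac b{N^3}\sum_{\{X,X'\}}\sqrt{\nu\nu'}\,e^{K(r+r')/2}ff'\ \le\ \frac b{2N^2}\sum_X\nu e^{Kr}f^2.\end{aligned}$$

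The total emptying rate in $X$ is at least $be^{Kr}-b$. Lemma 1 with $a\equiv1/2$ thus gives

$$b\sum_X\nu e^{Kr}f^2\le2\mathcal E(f)+(2N+1)b\|f\|^2.$$

Consequently

$$\langle gf,\mathcal L(f/g)\rangle\ge(1-N^{-2})\mathcal E(f)-\frac{2b}N\|f\|^2. \tag{23}$$

Let $u_{t'}(X)$ now be the probability of staying in $\Omega_j=\{0\in X,\ \Phi\le j\}$ until time $t'$. It satisfies

$$\frac d{dt'}\|gu_{t'}\|^2=-2\langle g^2u_{t'},\mathcal Lu_{t'}\rangle.$$

On $\Omega_j$ we have $n\le j+2$, and by (15) we have $bt/N=O(K)=o(\Theta)$. Applying (23) and Lemma 4 to $f=gu_{t'}$ gives

$$\|gu_{t'}\|\le\sqrt2\,e^{-\gamma_jt'},\qquad \gamma_jt=[\Theta-Kj]_+-o(\Theta).$$

Consider a surviving path on which the maximum of $\Phi$ is $j$. It either starts at level $j$ or jumps to it from a level of at least $j-4$. Put $v_{t'}=u_{t'}1_{\{\Phi\ge j-4\}}$. Counting such jumps, and reversing time before the jump, bounds the probability of these paths by

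$$\langle v_0,v_t\rangle+\int_0^t\sum_{X,X'}\nu(X)c(X,X')\,v_{t'}(X)\,v_{t-t'}(X')\,dt'.$$

The total jump rate is at most $N$. By the Cauchy–Schwarz inequality and detailed balance, this expression is at most

$$2(1+Nt)\,e^{-(1-\eta)K(j-4)-\gamma_jt}\le e^{-(1-\eta)\Theta+o(\Theta)}.$$

Summing over $0\le j\le2N$, and using (6) and (22), gives $-\ln P(t)\ge(1-o(1))\Theta$.

### The lower bound on $P(t)$

We now work with the Potts dynamics itself, so that $\mathcal E$ and the norm of $f$ refer to $\mu$ and the rates (2).

**Lemma 5.** *Let $G\ge0$ be normalized and have range $L$, with $L^2e^{-K}\to0$. Then, uniformly in $t$,*

$$-\ln P(t)\le K(2L+4)+(L+2)^2\ln\frac1p+1+(1+o(1))\,bt\,[4Q(G)+CLe^{-K}].$$

*Proof.* Let $l_1\times l_2$ be the rectangle associated with $G$, and put

$$B=[-l_1-1,l_1+1]\times[-l_2-1,l_2+1].$$

A *shape* $S$ is obtained from $B$ by removing, at its four corners, diagrams $Y_1,\dots,Y_4$ that fit in the $l_1\times l_2$ rectangle. It contains the three central rows and columns of $B$, and it has $h(S)=2L+4$ and $|S|\le(L+2)^2$.

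Each site of $S$ has at least two neighbors in $S$. Those with exactly two, the *corners*, are the cells that can be added to the diagrams. A site outside $S$ has two neighbors in $S$ if it is a valley, and at most one otherwise.

Let $F(S)$ be proportional to $\prod_kp^{|Y_k|/2}G(Y_k)$, with maximum 1, and let $F=0$ on all other sets. Put $Z=\sum_S\omega(S)F(S)^2$. Since $\omega(S)$ is proportional to $\prod_kp^{-|Y_k|}$,

$$\sum_S\omega(S)\sum_{\text{corners }x}[F(S)-F(S\setminus x)]^2=4Q(G)Z. \tag{24}$$

Let $M(\sigma)$ be the nearest-neighbor component of the origin in $X(\sigma)$. Let $S(\sigma)$ consist of the sites of $M(\sigma)$ with at least two neighbors in it. Our trial function is $f(\sigma)=F(S(\sigma))$. If $S(\sigma)$ is a shape $S$, then $M(\sigma)=S\cup D$, where $D$ is a set of leaves, each attached to $S$ by one bond.

*The norm.* By (8), with probability $1-O(L^2e^{-K})$, no site of $B$ agrees with a neighbor and no site in or adjacent to $B$ has spin 1. In such a configuration, set all the spins of $S$ to 1. This map is at most $(q-1)^{|S|}$-to-one, and it multiplies the weight by $e^K$ for each bond of $S$. Hence $\mu(S(\sigma)=S)\ge(1-o(1))\omega(S)$, and

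$$\|f\|^2\ge(1-o(1))Z,\qquad Z\ge p^{(L+2)^2}e^{-K(2L+4)}. \tag{25}$$

*Upper bounds on the weights.* If $M(\sigma)=M$, the spins of $M$ can be replaced by values other than 1 in $(q-1)^{|M|}$ ways. Each replacement loses at most the bonds within $M$. So, for any event $\Gamma$ that depends only on spins outside $M=S\cup D$,

$$\mu(M(\sigma)=M,\ \Gamma)\le\omega(M)\mu(\Gamma)\le\omega(S)e^{-K|D|}\mu(\Gamma). \tag{26}$$

There are $O(L)$ possible leaves, so $\sum_De^{-K|D|}=1+o(1)$ and $\sum_D|D|e^{-K|D|}\le CLe^{-K}$.

*The Dirichlet form.* Starting from a shape, three kinds of transition can change $S(\sigma)$.

1. A corner with exactly two neighbors in $X(\sigma)$ loses spin 1, or a valley with exactly two such neighbors acquires it. This changes $S(\sigma)$ by that one site. We count each such pair of configurations from the one with the corner occupied. If $y,y'$ are the two outer neighbors of the corner, its total rate of change is at most $b(1+2e^{-K}+1_{\{\sigma_y=\sigma_{y'}\}})$. By (8), (24) and (26), these transitions contribute at most $(1+o(1))4bQ(G)Z$.

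2. A site of $S$ with at least three neighbors in $X(\sigma)$ changes its spin. The total rate is at most $C(Le^{-3K}+L^2e^{-4K})\le CbLe^{-K}$.

3. A site adjacent to $M(\sigma)$ acquires spin 1 while it has a neighbor in $X(\sigma)\setminus S$. At most $3|D|$ such sites are adjacent to $D$. Each of the others requires a spin 1 at one of $O(L)$ positions outside $M(\sigma)$, an event with $\mu(\Gamma)=1/q$. By (26), the equilibrium flux of these transitions out of $\{S(\sigma)=S\}$ is at most $CbLe^{-K}\omega(S)$.

For the last two kinds use $(f-f')^2\le f^2+f'^2$ and detailed balance. Altogether,

$$\mathcal E(f)\le(1+o(1))\,b\,[4Q(G)+CLe^{-K}]\,Z. \tag{27}$$

Let $e^{-tH}$ be the Potts semigroup killed when $\sigma_0\ne1$. We have $0\le f\le1$, and $f$ vanishes unless the origin and one of its neighbors have spin 1. Jensen's inequality for the spectral measure of $H$ gives

$$P(t)\ge\langle f,e^{-tH}f\rangle\ge\|f\|^2\exp[-t\mathcal E(f)/\|f\|^2].$$

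Substituting (25) and (27) proves the lemma. ∎

### Completion of the proofs

For bounded $s$, insert the function of Lemma 3(b) in Lemma 5. By (15),

$$L^2e^{-K}\to0,\qquad Le^{-K}=o(\lambda),\qquad L^2\ln(1/p)=O(\xi)=o(\Theta).$$

Since $2KL=4bt\kappa L$, we obtain $-\ln P(t)\le(1+o(1))\Theta$. This completes the proof of Theorem 2 for bounded $s$.

Now assume that $\varepsilon q^{1/4}\to\infty$, which under (4) is equivalent to $\varepsilon e^{K/2}\to\infty$. Let $s'\to\infty$ sufficiently slowly. Along a subsequence, $\varepsilon$ either tends to zero or stays away from zero. In the first case use Lemma 3(b) with $\varepsilon^2/s'$ in place of $\kappa$. In the second use Lemma 3(c) with $L=\lceil\sqrt{s'}\rceil$. In both cases,

$$L\le2\sqrt{s'}/\varepsilon,\qquad Q(G)\le(1+o(1))\varepsilon,\qquad L^2e^{-K}\to0,\qquad Le^{-K}=o(\varepsilon).$$

Also $\ln(1/p)\le CK\varepsilon$ by (4). Lemmas 2 and 5, together with (6), now give for all $t$

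$$(1-o(1))\frac t\tau-2\ln q\le-\ln P(t)\le(1+o(1))\frac t\tau+Cs'm. \tag{28}$$

Letting $t\to\infty$ proves Theorem 1; the limit exists by the Perron–Frobenius theorem.

Finally, suppose that $s\to\infty$ in Theorem 2. Then $\xi=1/\varepsilon$, so (28) applies, and $\Theta\sim t/\tau=sm$ by (11). Choosing $s'=o(s)$ proves this remaining case. ∎

### Implications

The proof traces both effects to one quantity, the imbalance $\varepsilon$ between the loss and the recovery of corner sites. In each of the four directions, a cluster has one more peak than it has valleys, and the smallest attainable decay rate is $4b\varepsilon$ to leading order. As $\varepsilon$ falls on cooling, this produces the super-Arrhenius law (9).

Only clusters of size at least of order $1/\varepsilon$ decay that slowly, and their equilibrium weight is exponentially small in $K/\varepsilon=m/2$. They therefore dominate only after a time of order $m\tau$. Before then, successively larger clusters dominate and the decay is stretched. This is why the fragility index appears in the time dependence.

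This supports Halpern's proposal that the two effects have a common source in the environments of the spins, with one refinement. By (8), the fraction of sites having any equal neighbor tends to zero throughout the range (4). For large $q$, the long-time behavior is thus controlled by rare environments, while the average environment hardly changes.

The results have definite limits. They are asymptotic in $q$, and they concern times at which $P$ is smaller than any fixed power of $1/q$. They do not predict the values fitted in [2] for $q\le8$ and $P\ge0.01$, and our $\tau$ is the terminal time rather than the fitted one. The spin autocorrelation can decay more slowly than $P$ [3], and we have not determined it. The corner geometry is two-dimensional, so we do not claim that real liquids have the same function $\Psi$.

## 5. Conclusions

For the ferromagnetic Potts model with many spin states, the connection between fragility and non-exponential relaxation can be derived from the transition rates. The terminal relaxation time follows the super-Arrhenius law (9). That time and its fragility index determine the long-time relaxation through

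$$-\ln P(t)\sim m\,\Psi(t/m\tau).$$

The decay is a stretched exponential with exponent $1/2$ before the time $m\tau$ and a simple exponential after it. At any given level of decay in this regime, the more fragile system has the smaller stretching exponent.

## References

1. R. Böhmer, K. L. Ngai, C. A. Angell and D. J. Plazek, J. Chem. Phys. **99**, 4201 (1993).
2. V. Halpern, J. Chem. Phys. **124**, 214508 (2006); arXiv:cond-mat/0603809.
3. V. Halpern, *Slow dynamics and correlation functions*, arXiv:cond-mat/0608671.
4. X. Xia and P. G. Wolynes, Phys. Rev. Lett. **86**, 5526 (2001).
5. A. Buhot and J. P. Garrahan, Phys. Rev. E **64**, 021505 (2001).
6. D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987).
7. T. Bodineau and F. Martinelli, J. Stat. Phys. **109**, 207 (2002).
8. S. Ganguly and R. Gheissari, *Polynomial mixing for 2D Ising with plus boundary conditions*, arXiv:2611.31180 (2026).
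9. P. Caputo, F. Martinelli, F. Simenhaus and F. L. Toninelli, Comm. Pure Appl. Math. **64**, 778 (2011).
10. R. J. Baxter, J. Phys. C **6**, L445 (1973).
11. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
12. G. Grimmett, *The Random-Cluster Model* (Springer, 2006), chapter 1.
13. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
14. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
15. B. Meerson, A. Vilenkin and P. L. Krapivsky, Phys. Rev. E **90**, 022120 (2014).
16. E. B. Davies, Amer. J. Math. **109**, 319 (1987).
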